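\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\let\phi\varphi
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\coan}{\mathbf{\Pi}^1_1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Between Solecki and Posner-Robinson]{A Shorter Route Between the
Solecki Dichotomy and the Posner-Robinson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lutz used determinacy to derive a weak form of the Solecki dichotomy and the
cone version of the Posner-Robinson theorem from one another. We give simpler
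derivations, under the same hypotheses and at every countable level. They rest
on a pointwise criterion: the Turing jump is weakly reducible to a Borel
function $f$ exactly when cofinally many reals $y$ compute some $x$ with
$y' \leq_T f(x) \oplus y$.
\end{abstract}

\maketitle

\section{Introduction}

Two well-known theorems find the Turing jump inside any sufficiently
complicated object. By the Solecki dichotomy \cite{solecki,zapletal,ps}, a
Borel function which cannot be cut into countably many continuous pieces
contains a copy of the jump. By the Posner-Robinson theorem \cite{pr}, a
noncomputable real, joined with a suitable $y$, computes $y'$.

Kihara \cite{kihara} and Gregoriades, Kihara and Ng \cite{gkn} used join
theorems of the second kind to decompose Borel functions. Lutz \cite{lutz}
then showed that weak forms of the two theorems can be derived from each
other. Both are provable in $\mathsf{ZFC}$, so the content of his result lies
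in the derivations. Our purpose is to simplify them.

Lutz obtains the dichotomy from a game designed to characterize weak
reducibility, in which one player supplies an index and two reals, one of them
with delays. He analyzes the winning strategies of each player, using the
Posner-Robinson theorem and the recursion theorem for one of the two. For the
converse he invokes a second consequence of determinacy, Martin's theorem on
pointed perfect trees, together with a Friedberg-style construction which the
jump must be able to retrace.

Here one game serves for both directions (Lemma~\ref{lem:game}). It mentions
neither the jump nor the function under study, and its analysis takes a few
lines. It turns weak reducibility into a statement about individual reals
(Proposition~\ref{prop:criterion}), after which the first derivation is
immediate. For the second we keep Lutz's plan of assembling counterexamples
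into a Baire class $1$ function. Our function is just the limit of the moves
of a winning strategy, so no tree is needed and no construction has to be
retraced. Section~\ref{sec:general} proves the transfinite version, for which
\cite{lutz} does not write out the details.

We now state the result precisely and prove the lemma on games. Reals are
elements of $\omega^\omega$, and $\Phi_0, \Phi_1, \ldots$ are the Turing
functionals. We use freely that a partial function on the reals is continuous
on its domain exactly when it is a restriction of
$x \mapsto \Phi_e(x \oplus w)$ for some $e$ and $w$.

\subsection*{The Solecki dichotomy}

\begin{definition}
Let $f, g \colon \omega^\omega \to \omega^\omega$. We call $f$
\emph{$\sigma$-continuous} if $\omega^\omega$ can be partitioned into
countably many sets such that the restriction of $f$ to each is continuous.
We say that $g$ is \emph{weakly reducible} to $f$, and write $g \leq_w f$, if
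some partial continuous $\phi$ and $\psi$ satisfy
$g(u) = \psi(f(\phi(u)), u)$ for every real $u$.
\end{definition}

As in \cite{kihara,lutz}, the first notion has a degree-theoretic form:
\begin{equation}\label{eq:sigma}
  f \text{ is $\sigma$-continuous} \iff
  \exists w\, \forall x\ \ f(x) \leq_T x \oplus w.
\end{equation}
From left to right, let $w$ join the oracles for the pieces. From right to
left, sort the reals $x$ by the least $e$ with $f(x) = \Phi_e(x \oplus w)$.

Write $J(x) = x'$.\footnote{In \cite{lutz}, $J(x)$ also records halting times.
These are uniformly computable from $x \oplus x'$, so the difference does not
affect $\leq_w$.} The weak Solecki dichotomy is the following statement.
\begin{enumerate}[leftmargin=4em]
\item[(S)] Every Borel $f \colon \omega^\omega \to \omega^\omega$ is
$\sigma$-continuous or satisfies $J \leq_w f$.
\end{enumerate}

\subsection*{The Posner-Robinson theorem}

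A \emph{cone} is a set $\{z \mid z \geq_T w\}$, and a set of reals is
\emph{cofinal} if it meets every cone.

\begin{definition}
A real $a$ \emph{joins over} $z$ if $y' \leq_T a \oplus y$ for some
$y \geq_T z$.
\end{definition}

The cone version of the Posner-Robinson theorem is the following statement.
\begin{enumerate}[leftmargin=4em]
\item[(PR)] For all $z$ in some cone, every $a \nleq_T z$ joins over $z$.
\end{enumerate}

\begin{theorem}[Lutz]\label{thm:main}
\textup{(PR)} implies \textup{(S)}. Under $\coan$-determinacy, \textup{(S)}
implies \textup{(PR)}, even if \textup{(S)} is assumed only for functions of
Baire class $1$.
\end{theorem}

\subsection*{Determinacy principles}

Games on $\omega$ with Borel payoff are determined \cite{martinborel}.
Determinacy for $\coan$ payoffs goes beyond $\mathsf{ZFC}$ and follows from a
measurable cardinal \cite{martinanalytic}. We use both only through the next
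lemma, a uniform variant of Martin's cone and pointed tree theorems
(\cite{martincone}, \cite[Lemma 3.5]{mss}). Announcing an index on the first
move is also a feature of Lutz's game, and the diagonal step below is the one
behind the recursion theorem.

\begin{lemma}\label{lem:game}
Let $A_0, A_1, \ldots$ be sets of reals with cofinal union. Suppose that they
are Borel, or that they are $\coan$ and $\coan$-determinacy holds. Then there
are an $n$, a continuous $h \colon \omega^\omega \to A_n$ and a Turing
functional $\Gamma$ such that $\Gamma(h(u)) = u$ for all $u$.
\end{lemma}

\begin{proof}
Player 1 opens with a pair $(n, e)$. The players then alternate digits, with
player 1 building a real $y$ and player 2 a real $u$. Player 1 wins if
\[
  y \in A_n \quad\text{and}\quad \Phi_e(e \concat y) = u.
\]
By hypothesis this game is determined.

Let $\tau$ be a strategy for player 2, and choose $n$ and $y \in A_n$ with
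$y \geq_T \tau$. Let $u_k$ be the response of $\tau$ when player 1 opens with
$(n, k)$ and then plays $y$. Since $y$ computes $u_k$ uniformly in $k$, there
is an $e$ with $\Phi_e(k \concat y) = u_k$ for all $k$. Opening with $(n, e)$
and playing $y$ defeats $\tau$.

So player 1 has a winning strategy. Let $(n, e)$ be its opening move, let
$h(u)$ be the real it builds against $u$, and put
$\Gamma(y) = \Phi_e(e \concat y)$.
\end{proof}

\section{Posner-Robinson \texorpdfstring{$\implies$}{implies} Solecki}

We first do for weak reducibility what \eqref{eq:sigma} does for
$\sigma$-continuity. For $f \colon \omega^\omega \to \omega^\omega$, let
\[
  W(f) = \{y \mid y' \leq_T f(x) \oplus y \text{ for some } x \leq_T y\}.
\]
The forward direction of the next proposition is the calculation in
\cite[Lemma 3.2]{lutz}. The other direction uses determinacy to fix indices,
a standard device in work on Martin's conjecture (see
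\cite[Section 2.2]{ls}).

\begin{proposition}\label{prop:criterion}
A Borel function $f$ satisfies $J \leq_w f$ if and only if $W(f)$ is cofinal.
\end{proposition}

\begin{proof}
$(\implies)$ If the reducing maps $\phi$ and $\psi$ are computable relative to
$w$, then every $y \geq_T w$ lies in $W(f)$, as witnessed by $x = \phi(y)$.

$(\impliedby)$ The set $W(f)$ is the union of the Borel sets
\[
  A_{i,j} = \{y \mid \Phi_i(y) \text{ is total and }
  \Phi_j(f(\Phi_i(y)) \oplus y) = y'\}.
\]
Take $h \colon \omega^\omega \to A_{i,j}$ and $\Gamma$ from
Lemma~\ref{lem:game}. Halting questions about $\Gamma(y)$ translate computably
into halting questions about $y$, so some functional $\Gamma^*$ satisfies
$\Gamma^*(y') = \Gamma(y)'$ whenever $\Gamma(y)$ is total. For every $u$ we get
\[
  u' = \Gamma^*(h(u)') =
  \Gamma^*\bigl(\Phi_j\bigl(f(\Phi_i(h(u))) \oplus h(u)\bigr)\bigr).
\]
Thus $\phi(u) = \Phi_i(h(u))$ and
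$\psi(b, u) = \Gamma^*(\Phi_j(b \oplus h(u)))$ witness $J \leq_w f$.
\end{proof}

\begin{proof}[Proof of \textup{(S)} from \textup{(PR)}]
Let $f$ be Borel and not $\sigma$-continuous, and let $w$ be any real in the
cone given by (PR). By \eqref{eq:sigma}, some $x$ has
$f(x) \nleq_T x \oplus w$. Then $f(x)$ joins over $x \oplus w$, and any
$y \geq_T x \oplus w$ witnessing this lies in $W(f)$. So $W(f)$ is cofinal,
and $J \leq_w f$.
\end{proof}

\section{Solecki \texorpdfstring{$\implies$}{implies} Posner-Robinson}

For the converse we let player 1 play approximations to a counterexample to
(PR). Using a computable pairing function, regard a real $x$ as an array
$x(n, k)$. Write $\lim x = a$ if, for each $n$, we have $x(n, k) = a(n)$ for
all large $k$.

We need to know that a real can be approximated without being computed. This
known fact takes the place of \cite[Lemma 3.3]{lutz}. The construction is one
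used by Patey; see \cite[Section 2.2]{dghpt}.

\begin{lemma}\label{lem:limit}
If $a \nleq_T z$, then there is an $x$ with $\lim x = a$ and
$a \nleq_T z \oplus x$.
\end{lemma}

\begin{proof}
We build $x = \bigcup_e s_e$ from finite strings, starting with the empty
string. Let $T_e$ be the set of proper extensions of $s_e$ which take the
value $a(n)$ at every new position $(n, k)$ with $n < e$. This set is
computable, since it involves only finitely many values of $a$. Choose
$s_{e+1} \in T_e$ so that, if possible,
$\Phi_e(z \oplus s_{e+1})(m){\downarrow} \neq a(m)$ for some $m$.

Every initial segment of $x$ longer than $s_e$ lies in $T_e$, so
$\lim x = a$. Suppose that $\Phi_e(z \oplus x) = a$. Then for each $m$ some
$t \in T_e$ makes $\Phi_e(z \oplus t)(m)$ converge, and by the choice of
$s_{e+1}$ no $t \in T_e$ gives a value other than $a(m)$. Searching through
$T_e$ therefore computes $a$ from $z$, a contradiction.
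\end{proof}

\begin{proof}[Proof of \textup{(PR)} from \textup{(S)}]
Assume $\coan$-determinacy and suppose that (PR) fails. Then for cofinally
many $z$, some $a \nleq_T z$ does not join over $z$. By
Lemma~\ref{lem:limit}, the set
\[
  D = \{z \oplus x \mid \lim x \text{ exists, is not computable from }
  z \oplus x, \text{ and does not join over } z\}
\]
is cofinal. It is $\Pi^1_1$, the only real quantifier being the universal one
in ``does not join.'' Lemma~\ref{lem:game} gives a continuous map
$h(u) = z_u \oplus x_u$ into $D$ with $u \leq_T h(u)$. Put
\[
  f(u) = \lim x_u.
\]
As a pointwise limit of continuous functions, $f$ is of Baire class $1$.

For every $w$ we have $f(w) \nleq_T h(w)$, and hence $f(w) \nleq_T w$. So $f$
is not $\sigma$-continuous, by \eqref{eq:sigma}. By (S) and
Proposition~\ref{prop:criterion}, there is a $y \in W(f)$ relative to which
$h$ is computable. Take $u \leq_T y$ with $y' \leq_T f(u) \oplus y$. Since
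$z_u \leq_T y$, the real $f(u)$ joins over $z_u$. This contradicts
$h(u) \in D$, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Generalizations}\label{sec:general}

Fix a countable ordinal $\alpha \geq 1$ and a real $r$ coding a system of
notations for the ordinals up to and including $\alpha$. For
$\beta \leq \alpha$, define $x^{(\beta)}$ by iterating the jump along $r$,
starting from $x^{(0)} = x \oplus r$ and taking joins at limits. Let
$J_\alpha(x) = x^{(\alpha)}$. Including $r$ at the start changes neither the
weak reducibility class of $J_\alpha$ nor the degree of $x^{(\beta)}$ for
$x \geq_T r$.

\begin{definition}
A function $f$ is in $\Dec_{<(1+\alpha)}$ if $\omega^\omega$ can be
partitioned into countably many sets such that the restriction of $f$ to each
is $\mathbf{\Sigma}^0_{1+\beta}$-measurable for some $\beta < \alpha$, which
may depend on the set. A real $a$ is \emph{bad over} $z$ if
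$a \nleq_T z^{(\beta)}$ for all $\beta < \alpha$, and yet no $y \geq_T z$
satisfies $y^{(\alpha)} \leq_T a \oplus y$.
\end{definition}

The two statements at level $\alpha$ are as follows. The first weakens a
theorem of Marks and Montalb\'an reported in \cite{lutz}, and the second
weakens the Shore-Slaman join theorem \cite{ss}.
\begin{enumerate}[leftmargin=4em]
\item[(S$_\alpha$)] Every Borel $f \colon \omega^\omega \to \omega^\omega$ is
in $\Dec_{<(1+\alpha)}$ or satisfies $J_\alpha \leq_w f$.
\item[(PR$_\alpha$)] For all $z$ in some cone above $r$, no real is bad over
$z$.
\end{enumerate}

We use three classical facts about iterated jumps; see \cite{sacks} for
background.
\begin{enumerate}[(a)]
\item\label{f:mono} Each map $x \mapsto x^{(\beta)}$ is Borel, and the degree
of $x^{(\beta)}$ is monotone in $\beta$ and in the degree of $x$. Moreover,
for each functional $\Gamma$ there is a functional $\Gamma^*$ with
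$\Gamma^*(y^{(\alpha)}) = \Gamma(y)^{(\alpha)}$ whenever $\Gamma(y)$ is total.
\item\label{f:meas} A partial function is
$\mathbf{\Sigma}^0_{1+\beta}$-measurable on its domain if and only if it is a
restriction of $x \mapsto \Phi_e((x \oplus w)^{(\beta)})$ for some $e$ and
$w$.
\item\label{f:inv} If $z \geq_T r$ and $b \geq_T z^{(\alpha)}$, then
$v^{(\alpha)} \equiv_T b$ for some $v \geq_T z$. This is the jump inversion
theorem of Friedberg \cite{friedberg} and MacIntyre \cite{macintyre},
relativized to $z$.
\end{enumerate}
Joining oracles and sorting by the pair $(\beta, e)$, as for
\eqref{eq:sigma}, we obtain from \ref{f:meas} that
\begin{equation}\label{eq:dec}
  f \in \Dec_{<(1+\alpha)} \iff
  \exists w\, \forall x\, \exists \beta < \alpha\ \
  f(x) \leq_T (x \oplus w)^{(\beta)}.
\end{equation}
The proof of Proposition~\ref{prop:criterion} used only that the jump is Borel
and that $\Gamma^*$ exists. By \ref{f:mono}, it shows that for Borel $f$,
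\begin{equation}\label{eq:crit}
  J_\alpha \leq_w f \iff
  W_\alpha(f) = \{y \mid y^{(\alpha)} \leq_T f(x) \oplus y
  \text{ for some } x \leq_T y\} \text{ is cofinal}.
\end{equation}

\begin{theorem}[Lutz]
\textup{(PR$_\alpha$)} implies \textup{(S$_\alpha$)}. Under
$\coan$-determinacy, the converse also holds.
\end{theorem}

\begin{proof}
Assume (PR$_\alpha$), let $f \notin \Dec_{<(1+\alpha)}$ be Borel, and let $w$
be any real in the given cone. By \eqref{eq:dec}, some $x$ has
$f(x) \nleq_T (x \oplus w)^{(\beta)}$ for all $\beta < \alpha$. Since $f(x)$
is not bad over $x \oplus w$, some $y \geq_T x \oplus w$ lies in
$W_\alpha(f)$. So $J_\alpha \leq_w f$ by \eqref{eq:crit}.

Now assume (S$_\alpha$) and $\coan$-determinacy, and suppose that
(PR$_\alpha$) fails. We claim that if $a$ is bad over $z \geq_T r$, then $a$
is bad over some $v \geq_T z$ with $a \leq_T (v^{(\alpha)})'$. If
$a \leq_T z^{(\alpha)}$, take $v = z$. Otherwise Lemma~\ref{lem:limit} gives
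an $x$ with $\lim x = a$ and $a \nleq_T z^{(\alpha)} \oplus x$, and
\ref{f:inv} gives $v \geq_T z$ with
$v^{(\alpha)} \equiv_T z^{(\alpha)} \oplus x$. Then
$a \leq_T x' \leq_T (v^{(\alpha)})'$. Also $a$ is bad over $v$, because
$a \nleq_T v^{(\alpha)}$ and every $y \geq_T v$ computes $z$.

By the claim, the $\coan$ sets
\[
  D_e = \{v \mid \Phi_e((v^{(\alpha)})') \text{ is total and bad over } v\}
\]
have cofinal union. Take $h \colon \omega^\omega \to D_e$ from
Lemma~\ref{lem:game} and put $f(u) = \Phi_e((h(u)^{(\alpha)})')$. Then $f$ is
Borel, and $f(u)$ is bad over $h(u) \geq_T u$ for every $u$. In particular
$f(w) \nleq_T w^{(\beta)}$ for all $w$ and all $\beta < \alpha$, so
$f \notin \Dec_{<(1+\alpha)}$ by \eqref{eq:dec}. By (S$_\alpha$) and
\eqref{eq:crit}, there is a $y \in W_\alpha(f)$ relative to which $h$ is
computable. Take $u \leq_T y$ with $y^{(\alpha)} \leq_T f(u) \oplus y$. Since
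$h(u) \leq_T y$, the real $f(u)$ is not bad over $h(u)$, a contradiction.
\end{proof}

\end{document}
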